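# A short proof of Ozaki's theorem on the Galois cohomology of unit groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozaki determined which abelian groups occur as Tate cohomology groups of the units in unramified extensions of number fields with a given $p$-group as Galois group. The hard input is his theorem that every finite $p$-group is the group of a $p$-class field tower. We prove both results, for every prime $p$, from textbook class field theory. The tower theorem follows from one inductive step, which treats split and non-split extensions, and fields with and without $p$-th roots of unity, in the same way.

## 1. Introduction

Fix a prime $p$. For a number field $K$, let $E_K$ be its unit group and $h_K$ its class number. "Unramified" includes the infinite places.

For a finite group $G$, let $I\subset\mathbb ZG$ be the augmentation ideal, $N=\sum_{\sigma\in G}\sigma$ the norm element, and $J=\mathbb ZG/\mathbb ZN$. For a $G$-module $M$, put $M_G=M/IM$ and $M_{\mathbb Q}=M\otimes\mathbb Q$. Following [O2], we consider three sets of isomorphism classes of abelian groups:

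- $\mathcal A(n)$ consists of the finite abelian groups killed by $n$.
- $\mathcal H^i(G)$ consists of the groups $\hat H^i(G,E_K)$, where $K/k$ is an unramified $G$-extension of number fields.
- $\mathfrak X^i(G)$ consists of the groups $\hat H^i(G,M)$, where $0\to A\to M\to I\to0$ is an exact sequence of $G$-modules with $A$ finite.

**Theorem A** (Ozaki [O2]). *Let $G$ be a finite $p$-group of order $n$.*

(a) *$\mathcal H^i(G)=\mathfrak X^{i-2}(G)$ for every $i\in\mathbb Z$.*

(b) *$\mathcal H^0(G)=\mathcal H^2(G)=\mathcal H^4(G)=\mathcal A(n)$.*

(c) *$\mathcal H^1(G)$ consists of the $X\in\mathcal A(n)$ that surject onto $D_G$ for one of the finitely many $G$-modules $D$ with $n^2J\subseteq D\subseteq J$. If $G$ is abelian, these are exactly the $X\in\mathcal A(n)$ whose order is divisible by $n$.*

The algebra in (c) is due to Suzuki [S] and Gruenberg–Weiss [GW1, GW2]. Its first sentence is an explicit form of the effective determination of $\mathcal H^1(G)$ stated in [O2].

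The main difficulty of Theorem A lies in the following result, so we prove it as well.

**Theorem B** (Ozaki [O1]). *For every finite $p$-group $\Gamma$ there is an unramified $\Gamma$-extension of number fields $F/k$ with $p\nmid h_F$.*

Equivalently, $F$ is the maximal unramified $p$-extension of $k$.

### Previous proofs

The proof of Theorem A in [O2] quotes Theorem B. For $i=0$ it uses Theorem B a second time. That case also uses Shafarevich's theorem on the inverse Galois problem, Fröhlich's theorem on Schur multipliers, a norm theorem of Folk, and the theory of number knots. For odd $p$, Kataoka and Ozaki [KO] realize prescribed unit lattices up to free summands, from which (b) can be deduced. They too quote Theorem B.

The simplest earlier proof of Theorem B known to me is that of Hajir, Maire and Ramakrishna [HMR]. It compares the governing fields of two number fields and uses the Shafarevich–Koch results on the cohomology of Galois groups with restricted ramification. It separates split from non-split extensions, has a separate base case, and tracks the number of Minkowski units through the induction. When $\mu_p\subset k$, and so always for $p=2$, it meets an obstruction, which it removes by a stability theorem and an extra base change. Kim [K] obtains better degree bounds for odd $p$, working with fields that do not contain $\mu_p$.

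### What is new

The contribution is a simpler proof. The new idea is in Section 3.

A solution of a central embedding problem is a Galois-invariant character $\chi$. On the unit idèles we write it as a norm, $\chi=N\lambda$, *allowing $\lambda$ to have any $p$-power order $q$*. We then replace $\lambda$ by a power residue character with suitable values on the global units. The identity $N=\mathrm{res}\circ\mathrm{cor}$ shows that the extension class is unchanged. This produces a central extension by $\mathbb Z/q$ rather than by $\mathbb Z/p$. It contains the desired group, and that is enough.

As a result we need no comparison of governing fields, no Shafarevich–Koch theory, no stability theorem, and neither of the case distinctions above. The inductive step also supplies its own base case. In Theorem A, the additional arithmetic for $i=0$ is replaced by the equality $\hat H^{-2}(G,J)=\hat H^{-1}(G,\mathbb Z)=0$.

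From [O1, HMR] we keep the use of Minkowski units and the idea of taking two solutions and passing to a diagonal subgroup. The vector $\delta$ in Step 2 comes from [HMR], and a related adjustment on a free summand appears in [K]. We do not recover the degree bounds of [HMR, K], which play no part in Theorems A and B.

## 2. Class field theory

Let $K/k$ be Galois with group $G$. Write $C_K$ for the idèle class group, and put
$$U_K=\prod_{w\nmid\infty}\mathcal O_w^\times,\qquad K_\infty^\times=\prod_{w\mid\infty}K_w^\times .$$
We identify $H^2(G,A)$ with $\operatorname{Ext}^1_{\mathbb ZG}(I,A)$. Thus group extensions of $G$ by a module $A$ correspond to module extensions $0\to A\to M\to I\to0$.

Besides Artin reciprocity, Kummer theory and the theorems of Dirichlet and Chebotarev, we use four standard facts.

- **(F1)** If $K/k$ is unramified, then $U_K$ and $K_\infty^\times$ are cohomologically trivial ([NSW, §7.1] and Shapiro's lemma).
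- **(F2)** (Tate) In the extension $0\to C_K\to Y\to I\to0$ given by the fundamental class, $Y$ is cohomologically trivial [NSW, §§3.1, 8.1].
- **(F3)** (Shafarevich–Weil) If $H/K$ is finite abelian and $H/k$ is Galois, the reciprocity map $C_K\to\operatorname{Gal}(H/K)$ sends the fundamental class to the class of the extension $\operatorname{Gal}(H/k)$ [AT, Ch. XV].
- **(F4)** (Albert–Brauer–Hasse–Noether) A Brauer class of a number field that is trivial at every place is trivial [NSW, §8.1].

The following is the unramified case of the Tate sequence [RW], with the proof given in [O2].

**Lemma 1.** *Let $K/k$ be unramified with Galois group a $p$-group $G$. Let $H$ be the Hilbert $p$-class field of $K$, and let $0\to\operatorname{Gal}(H/K)\to M_K\to I\to0$ correspond to the extension $\operatorname{Gal}(H/k)$. Then*
$$\hat H^i(G,E_K)\cong\hat H^{i-2}(G,M_K)\qquad(i\in\mathbb Z).$$

*Proof.* The map $K_\infty^\times\times U_K\to C_K\subset Y$ has kernel $E_K$. Its source and target are cohomologically trivial, so its cokernel $M$ satisfies $\hat H^i(G,E_K)\cong\hat H^{i-2}(G,M)$. The module $M$ is the push-out of $Y$ along $C_K\to\mathrm{Cl}_K$. Dividing it by the prime-to-$p$ part of $\mathrm{Cl}_K$ does not change its cohomology, and gives $M_K$ by (F3). ∎

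## 3. Proof of Theorem B

In this section $q>1$ is a power of $p$ and $R=\mathbb Z/q$. The symbols $I$ and $N$ refer to the group $\Gamma$, which acts on characters by $(\sigma\lambda)(x)=\lambda(\sigma^{-1}x)$. In particular $N\lambda=\lambda\circ N$.

### Two lemmas on units

**Lemma 2.** *Let $L/k$ be unramified with Galois group a $p$-group $\Gamma$ of order $n$, and suppose $p\nmid h_L$. If $t\ge0$ and $\operatorname{rank}E_k\ge t+n(n-1)$, there is a surjection of $R\Gamma$-modules*
$$\rho:\operatorname{Hom}(E_L,R)\longrightarrow (R\Gamma)^t .$$

*Proof.* Let $\mu$ be the torsion subgroup of $E_L$, and write $\bar E=E_L/\mu$ additively. Consider the exact sequence
$$\hat H^0(\Gamma,E_L)\to \bar E^\Gamma/N\bar E\to H^1(\Gamma,\mu).$$
By Lemma 1, the first term is $\hat H^{-2}(\Gamma,I)=H_2(\Gamma,\mathbb Z)$. Since $\mu$ is cyclic, the normalized bar resolution shows that the outer terms need at most $(n-1)^2$ and $n-1$ generators. So the middle term needs at most $n(n-1)$.

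As an abelian group, $\bar E^\Gamma$ is a direct summand of $\bar E$, of the same rank as $E_k$. Hence there are $e_1,\dots,e_t\in E_L$ whose norms are linearly independent in $\bar E/p\bar E$. Define an $R\Gamma$-linear map by
$$\rho(f)=\Big(\sum_{\sigma\in\Gamma}f(\sigma e_j)\,\sigma\Big)_{1\le j\le t}.$$
Modulo the maximal ideal $(p,I)$ of the local ring $R\Gamma$, this is $f\mapsto(f(Ne_j)\bmod p)_j$. That map is onto $\mathbb F_p^t$, because every linear form on $\bar E/p\bar E$ lifts to a homomorphism $\bar E\to R$. By Nakayama's lemma, $\rho$ is onto. ∎

**Lemma 3.** *Let $L$ be a number field containing $\sqrt{-1}$, and let $f\in\operatorname{Hom}(E_L,R)$. There are a prime $w\nmid p$ of $L$, of residue degree one over $\mathbb Q$, and a surjective homomorphism $\lambda:(\mathcal O_L/w)^\times\to R$ that induces $f$ on $E_L$.*

*If $L_1/L$ is cyclic and totally ramified at some prime not above $p$, then $w$ can be chosen inert in $L_1$.*

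*Proof.* Put $L'=L(\mu_q)$ and $\Delta=\operatorname{Gal}(L'/L)$. We first recall why $H^1(\Delta,\mu_q)=0$. We may assume that $\Delta$ has order $m>1$. Since $\sqrt{-1}\in L$, it is cyclic, generated by some $\zeta\mapsto\zeta^a$, with $a\equiv1\pmod 4$ if $p=2$. If $p\nmid a-1$, then $a-1$ is invertible on $\mu_q$ and the claim is clear. Otherwise $v_p(a^j-1)=v_p(a-1)+v_p(j)$ for all $j\ge1$. The norm $(a^m-1)/(a-1)$ then has valuation $v_p(m)=v_p(q)-v_p(a-1)$, so its kernel on $\mu_q$ is the image of $a-1$, as required.

It follows that $E_L/E_L^q$ injects into $L'^\times/L'^{\times q}$. Put $\Omega=L'(E_L^{1/q})$ and fix a generator $\zeta$ of $\mu_q$. By Kummer theory there is $g\in\operatorname{Gal}(\Omega/L')$ with
$$g(e^{1/q})=\zeta^{f(e)}e^{1/q}\qquad(e\in E_L).$$
The extension $\Omega/L$ is Galois and unramified outside $p$. So if $L_1$ is given, then $\Omega\cap L_1=L$, and we extend $g$ to $\Omega L_1$ so that it generates $\operatorname{Gal}(L_1/L)$.

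By Chebotarev's theorem, $g$ is the Frobenius of a prime $\mathfrak w$ lying above a degree one prime $w\nmid p$ of $L$. Put $\ell=\#(\mathcal O_L/w)$. Since $g$ fixes $\zeta$, we have $\ell\equiv1\pmod q$. The rule
$$x^{(\ell-1)/q}\equiv\zeta^{\lambda(x)}\pmod{\mathfrak w}$$
defines the required $\lambda$. ∎

### The inductive step

Call a number field *good* if it contains $\sqrt{-1}$ and its class number is prime to $p$.

**Proposition 4.** *Let $L$ be good, and let $L/k$ be unramified with Galois group a $p$-group $\Gamma$ of order $n$. Suppose that*
$$\operatorname{rank}E_k\ge(n-1)(n+2).$$
*For every central extension $\Gamma'$ of $\Gamma$ by $\mathbb Z/p$, there is an unramified $\Gamma'$-extension $F/k'$ with $F$ good and $k'\supseteq k$.*

*Proof.* Write $E=E_L$ and $U=U_L$. Since $L$ is totally complex and $p\nmid h_L$, reciprocity identifies the Galois characters of $L$ of $p$-power order with the continuous characters of $U$ of $p$-power order that vanish on $E$. The identification is $\Gamma$-equivariant, and the image of the inertia group at $w$ is the image of $\mathcal O_w^\times$.

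For a finite cyclic group $B$ with trivial action, we have the exact sequence
$$H^1(k,B)\xrightarrow{\ \mathrm{res}\ }H^1(L,B)^\Gamma\xrightarrow{\ \mathrm{tg}\ }H^2(\Gamma,B)\longrightarrow H^2(k,B).\tag{1}$$
With the appropriate sign convention, if an invariant surjective character $\chi$ cuts out $L_\chi/L$, then $\mathrm{tg}(\chi)$ is the class of the central extension $\operatorname{Gal}(L_\chi/k)$.

**Step 1. Write a solution as a norm.** Let $\varepsilon\in H^2(\Gamma,\mathbb Z/p)$ be the class of $\Gamma'$. Its image in $H^2(k,\mathbb Z/p)$ is locally trivial, because $L/k$ is unramified and $H^2(\hat{\mathbb Z},\mathbb Z/p)=0$. By (F4) this image vanishes over $k(\mu_p)$. It therefore vanishes over $k$, as $[k(\mu_p):k]$ is prime to $p$. So $\varepsilon=\mathrm{tg}(\chi)$ for some $\chi\in H^1(L,\mathbb Z/p)^\Gamma$.

View $\chi$ as a character $U\to\mathbb Z/p\subset\mathbb Q_p/\mathbb Z_p$. Being invariant, it vanishes on $IU$, which by (F1) is the kernel of $N:U\to U$. It therefore defines a continuous character of the closed subgroup $NU$ of the profinite group $U$. Extend this to a continuous character $\lambda:U\to\mathbb Q_p/\mathbb Z_p$. Then
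$$\chi=N\lambda .$$
The image of $\lambda$ is finite. Fix a finite subgroup of $\mathbb Q_p/\mathbb Z_p$ that contains both this image and $\mathbb Z/p$, and identify it with $R=\mathbb Z/q$.

Let $P$ be the central extension of $\Gamma$ by $R$ obtained by pushing out $\Gamma'$ along $\mathbb Z/p\subseteq R$. Its class is $\mathrm{tg}(\chi)\in H^2(\Gamma,R)$, and $\Gamma'$ is a subgroup of $P$.

Put $U^*=\operatorname{Hom}_{\rm cts}(U,R)$ and $E^*=\operatorname{Hom}(E,R)$. We have an exact sequence of $R\Gamma$-modules
$$0\to H^1(L,R)\to U^*\to E^*\to0,\tag{2}$$
where surjectivity follows from Lemma 3.

**Step 2. Choose the values on the units.** Let $f=\lambda|_E$, so that $Nf=\chi|_E=0$. Take $\rho$ from Lemma 2 with $t=2(n-1)$. The kernel of $N$ on $(R\Gamma)^t$ is $I(R\Gamma)^t=\rho(IE^*)$, and it contains $\rho(f)$. Hence $\rho$ maps the coset $f+IE^*$ onto $I(R\Gamma)^t$.

Put $\delta=(\sigma-1)_{\sigma\ne1}\in(R\Gamma)^{n-1}$, and choose $f_1,f_2\in f+IE^*$ with
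$$\rho(f_1)=(\delta,0),\qquad\rho(f_2)=(0,\delta).$$
Then $Nf_1=Nf_2=0$. The annihilator of $\delta$ in $R\Gamma$ is $RN$, so for $a_1,a_2\in R\Gamma$,
$$a_1f_1+a_2f_2=0\quad\Longrightarrow\quad a_1,a_2\in RN.\tag{3}$$

**Step 3. Move the ramification.** Apply Lemma 3 to $f_1$. This gives a prime $w_1$ and a character $\lambda_1$, which we regard as an element of $U^*$. Since $w_1$ has degree one and $L/k$ is unramified, its $n$ conjugates are distinct.

The character $\chi_1=N\lambda_1$ is invariant and vanishes on $E$. It cuts out a cyclic extension $L_1/L$ of degree $q$, Galois over $k$. This extension is totally ramified at the conjugates of $w_1$ and unramified elsewhere.

In the same way, $f_2$ gives $w_2$, $\lambda_2$, $\chi_2=N\lambda_2$ and $L_2$. Here we choose $w_2$ inert in $L_1$. In particular, $w_2$ is not conjugate to $w_1$.

For $j=1,2$, the restriction of $\lambda_j-\lambda$ to $E$ lies in $IE^*$. By (2), there is $\theta_j\in H^1(L,R)$ with $\lambda_j-\lambda\in\theta_j+IU^*$. Applying $N$ gives
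$$\chi_j-\chi=N\theta_j=\mathrm{res}(\mathrm{cor}\,\theta_j).$$
By (1), $\mathrm{tg}(\chi_j)=\mathrm{tg}(\chi)$. Thus $\operatorname{Gal}(L_1/k)$ and $\operatorname{Gal}(L_2/k)$ are both isomorphic to $P$ as extensions of $\Gamma$.

**Step 4. Take the diagonal.** Put $F=L_1L_2$. The ramification shows that $L_1\cap L_2=L$. Hence
$$\operatorname{Gal}(F/k)=P\times_\Gamma P,\qquad\operatorname{Gal}(F/L)=R\times R .$$
The nontrivial inertia groups of $F/k$ are $R\times0$ and $0\times R$. The diagonal copy of $\Gamma'\subseteq P$ meets both trivially. If $k'\supseteq k$ is its fixed field, then $F/k'$ is an unramified $\Gamma'$-extension.

**Step 5. Show that $F$ is good.** Let $H$ be the Hilbert $p$-class field of $F$. It is Galois over $L$, and $\Pi=\operatorname{Gal}(H/L)$ is a $p$-group.

A character $\psi:\Pi\to R$ is unramified outside the conjugates of $w_1$ and $w_2$. These primes do not divide $p$, so the $R$-valued characters of $\mathcal O_{\sigma w_j}^\times$ are the multiples of $\sigma\lambda_j$. Thus $\psi=a_1\lambda_1+a_2\lambda_2$ in $U^*$, with $a_1,a_2\in R\Gamma$. As $\psi$ vanishes on $E$, (3) gives $\psi\in R\chi_1+R\chi_2$. So every character $\Pi\to R$ factors through $\operatorname{Gal}(F/L)$.

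Let $T\subseteq Z\subseteq\Pi$ be the inertia and decomposition groups of a prime of $H$ above $w_2$. Since $w_2$ is inert in $L_1$ and totally ramified in $L_2$, the group $Z$ maps onto $\operatorname{Gal}(F/L)$. Hence no nonzero character $\Pi\to R$ vanishes on $Z$. Every proper subgroup of a finite $p$-group lies in a normal subgroup of index $p$, so $Z=\Pi$. Therefore $T$ is normal in $\Pi$ and $\Pi/T$ is cyclic.

Since $H/F$ is unramified, every inertia group in $\Pi$ has order $1$ or $q$. These groups generate $\Pi$, because $p\nmid h_L$. So the cyclic group $\Pi/T$ has order at most $q$, and
$$\#\Pi\le q^2=[F:L].$$
Thus $H=F$, that is, $p\nmid h_F$. ∎

*Proof of Theorem B.* Let the given group have order $m$. The field $\mathbb Q(\sqrt{-1})$ is good. For the trivial extension $L=k$, the rank condition in Proposition 4 is empty, so every good field lies in a strictly larger good field. Hence there is a good field $k_0$ of unit rank at least $(m-1)(m+2)$.

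The given group is built from the trivial group by successive central extensions by $\mathbb Z/p$. Start with $k_0/k_0$ and apply Proposition 4 to each extension in turn. The base field always contains $k_0$, so the rank condition always holds. ∎

## 4. Proof of Theorem A

We abbreviate $\hat H^j(G,M)$ to $\hat H^j(M)$.

### Part (a)

Lemma 1 gives $\mathcal H^i(G)\subseteq\mathfrak X^{i-2}(G)$.

Conversely, let $0\to A\to M\to I\to0$ be exact with $A$ finite. Dividing by the prime-to-$p$ part of $A$, we may assume that $A$ is a $p$-group. Let $\Gamma$ be the corresponding extension of $G$ by $A$. Take $F/k$ from Theorem B and put $K=F^A$.

Then $F/K$ is an unramified abelian $p$-extension and $p\nmid h_F$, so $F$ is the Hilbert $p$-class field of $K$. Thus $M_K\cong M$, and Lemma 1 gives $\hat H^i(E_K)\cong\hat H^{i-2}(M)$. ∎

### Part (b)

The next lemma shows that only the rational type of $M$ matters. The same device is used in [KO, Proposition 3.1].

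**Lemma 5.** *$\mathfrak X^j(G)$ consists of the groups $\hat H^j(M)$, where $M$ is any finitely generated $G$-module with $M_{\mathbb Q}\cong I_{\mathbb Q}$.*

*Proof.* One inclusion is clear. For the other, given such an $M$, write $M=(\mathbb ZG)^d/S$ and $I=(\mathbb ZG)^d/S_0$ with the same $d$. By semisimplicity, $S_{\mathbb Q}\cong(S_0)_{\mathbb Q}$. So $S$ is isomorphic to a submodule $S'$ of finite index in $S_0$. Then $M'=(\mathbb ZG)^d/S'$ is an extension of $I$ by the finite module $S_0/S'$, and
$$\hat H^j(M')\cong\hat H^{j+1}(S)\cong\hat H^j(M).\qquad∎$$

We have $J_{\mathbb Q}\cong I_{\mathbb Q}$, and for every $G$-module $B$ we have the dimension shifts
$$\hat H^j(B\otimes J)\cong\hat H^{j+1}(B),\qquad\hat H^j(B\otimes I)\cong\hat H^{j-1}(B).$$
Give $X\in\mathcal A(n)$ the trivial action. Then $\hat H^0(X)=X$, while $\hat H^{1}(\mathbb Z)=\hat H^{-1}(\mathbb Z)=0$. Hence
$$X\cong\hat H^{-2}\big(J\oplus(X\otimes J\otimes J)\big)\cong\hat H^0(I\oplus X)\cong\hat H^2\big(I\oplus(X\otimes I\otimes I)\big).$$
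By Lemma 5 and part (a), $X$ belongs to $\mathcal H^0(G)$, $\mathcal H^2(G)$ and $\mathcal H^4(G)$. Conversely, the Tate cohomology groups of a finitely generated module are finite and killed by $n$. ∎

### Part (c)

By (a), we must compute $\mathfrak X^{-1}(G)$. In [O2] this computation is quoted from [S, GW1, GW2]. We include a proof for completeness. The approach through lattices is due to Gruenberg and Weiss.

Call a $G$-module $D$ *admissible* if it is finitely generated and $\mathbb Z$-free, with $D_{\mathbb Q}\cong J_{\mathbb Q}$. Then $ND=0$, so $D_G$ is finite and killed by $n$.

**The criterion.** *A group $X\in\mathcal A(n)$ lies in $\mathfrak X^{-1}(G)$ if and only if it surjects onto $D_G$ for some admissible $D$.*

Given such a surjection, form the fibre product $M=D\times_{D_G}X$, with trivial action on $X$. Then $NM=0$ and $IM=ID\times0$. So $\hat H^{-1}(M)=M/IM\cong X$, and Lemma 5 applies.

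Conversely, let $X=\hat H^{-1}(M)$, where $M=(\mathbb ZG)^d/S$ with $d\ge1$ and $M_{\mathbb Q}\cong I_{\mathbb Q}$. Then $S_{\mathbb Q}\cong\mathbb Q\oplus(\mathbb QG)^{d-1}$. So the lattice $W=S\otimes J$ satisfies
$$\hat H^{-1}(W)\cong X,\qquad W_{\mathbb Q}\cong J_{\mathbb Q}\oplus(\mathbb QG)^m$$
for some $m$. We have an exact sequence $0\to X\to W_G\to NW\to0$ with $NW\cong\mathbb Z^m$. Choose $m$ elements of $W$ whose norms form a basis of $NW$, and let $W'$ be the quotient of $W$ by the submodule they generate. Then $W'_G\cong X$, and by semisimplicity $W'_{\mathbb Q}$ still surjects onto $J_{\mathbb Q}$. The image $D$ of $W'$ in $J_{\mathbb Q}$ is admissible, and $X$ surjects onto $D_G$.

**Finitely many $D$ suffice.** The group $D_G$ depends only on $D_p=D\otimes\mathbb Z_p$. Let $\mathfrak O$ be a maximal order of $\mathbb Q_pG$ containing $\mathbb Z_pG$. We use two standard facts: $n\mathfrak O\subseteq\mathbb Z_pG$, and $\mathfrak O$-lattices with isomorphic $\mathbb Q_p$-spans are isomorphic [R, (41.1), (18.10)].

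We may therefore embed $D_p$ in $J\otimes\mathbb Q_p$ so that $\mathfrak OD_p=\mathfrak OJ_p$. Then $nJ_p\subseteq D_p$ and $nD_p\subseteq J_p$, so
$$n^2J_p\subseteq nD_p\subseteq J_p .$$
Thus $D_p\cong nD_p$ is the completion of a module lying between $n^2J$ and $J$. All modules between $n^2J$ and $J$ are admissible. This proves the first assertion of (c).

**Abelian $G$.** Let $D$ be admissible, with $r$ generators. Under the augmentation, the module of relations in $(\mathbb ZG)^r$ maps onto a subgroup of index $\#D_G$ in $\mathbb Z^r$. Lift a basis of this subgroup to $r$ relations, forming a square matrix $a$ over the commutative ring $\mathbb ZG$. By Cramer's rule, $\det a$ kills $D$, and hence kills $J$. So $\det a\in\mathbb ZN$. Its augmentation is $\pm\#D_G$, so $n$ divides $\#D_G$. By the criterion, $n$ divides the order of every group in $\mathfrak X^{-1}(G)$.

Conversely, suppose that $X\in\mathcal A(n)$ and $n\mid\#X$. Then $X$ has a quotient $\bigoplus_{j=1}^r\mathbb Z/n_j$ of order $n$. Choose subgroups
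$$G=G_0\supseteq G_1\supseteq\dots\supseteq G_r=1,\qquad[G_{j-1}:G_j]=n_j .$$
Put $D_j=\mathbb Z[G/G_j]/(N_j)$, where $N_j$ is the sum of the elements of $G_{j-1}/G_j$. Then $D_j$ is $\mathbb Z$-free and $(D_j)_G=\mathbb Z/n_j$. Moreover,
$$\mathbb Q[G/G_j]\cong(D_j)_{\mathbb Q}\oplus\mathbb Q[G/G_{j-1}].$$
So $D=\bigoplus_jD_j$ is admissible, and $X$ surjects onto $D_G$. ∎

## References

[AT] E. Artin and J. Tate, *Class Field Theory*, AMS Chelsea, 2009.

[GW1] K. W. Gruenberg and A. Weiss, *Capitulation and transfer kernels*, J. Théor. Nombres Bordeaux 12 (2000), 219–226.

[GW2] K. W. Gruenberg and A. Weiss, *Transfer kernels for finite groups*, J. Algebra 300 (2006).

[HMR] F. Hajir, C. Maire and R. Ramakrishna, *On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups*, Algebra & Number Theory 18 (2024), no. 4; arXiv:2204.08408.

[K] K.-S. Kim, *Maximal unramified $p$-extensions with prescribed Galois groups: a quantitative refinement of Ozaki's theorem*, arXiv:2609.22766 (2026).

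[KO] T. Kataoka and M. Ozaki, *Construction of a $p$-extension of number fields whose unit group has prescribed Galois module structure*, arXiv:2603.17395 (2026).

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[O1] M. Ozaki, *Construction of maximal unramified $p$-extensions with prescribed Galois groups*, Invent. Math. 183 (2011), 649–680.

[O2] M. Ozaki, *On the abelian groups which occur as Galois cohomology groups of global unit groups*, arXiv:1302.1255 (2013).

[R] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[RW] J. Ritter and A. Weiss, *A Tate sequence for global units*, Compositio Math. 102 (1996), 147–178.

[S] H. Suzuki, *A generalization of Hilbert's Theorem 94*, Nagoya Math. J. 121 (1991), 161–169.
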